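\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}

\title[Dominant phases and counting hypergraph colorings]
{Dominant phases of Potts antiferromagnets with neutral colors
and the hardness of counting hypergraph colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hypergraph coloring, approximate counting, Potts model,
dominant phase, symmetric optimization, integer constraints}

\begin{document}

\begin{abstract}
We determine the dominant phases of the antiferromagnetic Potts model
with additional neutral colors on random regular bipartite graphs of
degree at least six, for any number of colors and any temperature.
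From this we deduce that, unless $\mathrm{NP}=\mathrm{RP}$, the number of
proper $q$-colorings of $K$-uniform hypergraphs of maximum degree
$\Delta \ge e\,q^{\lceil K/2\rceil}$ cannot be approximated efficiently,
for all $q\ge2$ and $K\ge4$. Galanis, Guo and Wang proved this for even
$q\ge 4$, even $K$ and $\Delta\ge5q^{K/2}$, and asked for the case of odd
$q$. The proof reduces a symmetric optimization problem to vectors with
three distinct entries, and then exploits that the multiplicities of
these entries are integers.
\end{abstract}

\maketitle

\section{Introduction}

Let $q\ge2$ and $N\ge0$ be integers and let $0<\theta\le1$. Color the
vertices of a graph $G$ with $q$ \emph{active} and $N$ \emph{neutral}
colors, and assign a factor $1-\theta$ to each edge whose ends have the
same active color. The total weight of all colorings is denoted by $Z(G)$.
For $N=0$ this is the antiferromagnetic Potts model. Throughout,
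$d:=\Delta-1$ and $p:=\Delta/d$. The \emph{dominant phases}, i.e., the
color frequencies which contribute most to the expectation of $Z(G)$ on a
random $\Delta$-regular bipartite graph, correspond to the maximizers of
\begin{equation}\label{eq:F}
 F(R,C)\ =\
 \frac{\bigl(NR_0+\sum_{i} R_i\bigr)\bigl(NC_0+\sum_{i} C_i\bigr)
       -\theta\sum_{i} R_iC_i}
      {\bigl(NR_0^p+\sum_{i} R_i^p\bigr)^{1/p}
       \bigl(NC_0^p+\sum_{i} C_i^p\bigr)^{1/p}}
\end{equation}
over nonzero $R,C\in\R^{q+1}_{\ge0}$. The sums run over $1\le i\le q$,
the entries $R_0,C_0$ are omitted if $N=0$, and $R$ and $C$ are only
considered up to scaling. Our two results are as follows.

\begin{thm}\label{th1}
Let $\Delta\ge6$, and let $N\ge1$ or $q\ge4$.
\begin{enumerate}[a)]
\item If $\theta\Delta\le q+N(1+1/d)^d$, then $F$ has a unique maximizer.
It satisfies $R=C$ and $R_1=\dots=R_q$.
\item If $\theta\Delta> q+N(1+1/d)^d$, then the maximizer of $F$ is unique
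up to permuting the active colors and exchanging $R$ and $C$. It is
Hessian dominant, and with $k=\lfloor q/2\rfloor$ it has the form
\[
 R_1=\dots=R_k>R_{k+1}=\dots=R_q\,,\qquad
 C_1=\dots=C_k<C_{k+1}=\dots=C_q\,.
\]
\end{enumerate}
\end{thm}

Hessian dominance is a nondegeneracy condition, recalled in
Section~\ref{se:prelim}. Theorem~\ref{th1} has the following consequence
for \emph{proper} colorings of hypergraphs, i.e., colorings without a
monochromatic edge.

\begin{thm}\label{th2}
Let $q\ge2$, $K\ge4$, $2\le r\le K/2$ and
\begin{equation}\label{eq:threshold}
 \Delta\ >\ q^{K-2r}\Bigl(q+(q^r-q)\bigl(1+\tfrac1d\bigr)^d\Bigr)\,.
\end{equation}
Unless $\mathrm{NP}=\mathrm{RP}$, there is an $\varepsilon>0$ such that no
randomized polynomial-time algorithm approximates within a factor
$2^{\varepsilon n}$ the number of proper $q$-colorings of $n$-vertex
$K$-uniform hypergraphs of maximum degree $\Delta$ in which any two edges
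share at most $r$ vertices.

In particular, approximate counting of $q$-colorings in $K$-uniform
hypergraphs is hard whenever $\Delta\ge e\,q^{\lceil K/2\rceil}$.
\end{thm}

For even $q\ge4$, even $K$ and $\Delta\ge5q^{K/2}$, hardness was shown by
Galanis, Guo and Wang \cite[Theorem~1.1]{ggw}, who analyzed \eqref{eq:F}
for these parameters. They state the case of odd $q$ as an open problem,
and for odd $K$ they only suggest a construction. In both cases the bound
proved in \cite{ggw} has order $Kq^{K-1}\log q$. Theorem~\ref{th2} removes
both parity restrictions and replaces the constant $5$ by $e$. By
Theorem~\ref{th1}~a), condition~\eqref{eq:threshold} is the exact point
of the phase transition behind the reduction.

For $N=0$, part a) of Theorem~\ref{th1} and the even case of part b) are
due to Galanis, \v{S}tefankovi\v{c} and Vigoda \cite[Theorem~1.6]{gsv}.
They left open whether two or three distinct entries occur for odd $q$
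(see also \cite{cgsv}). According to \cite{lly}, Galanis et al.\ have
recently proved that approximately counting $q$-colorings of bipartite
graphs is NP-hard for odd $q<\Delta$ and $\Delta\ge5$. We know that work
only through this citation. It may well contain the case $N=0$, $\theta=1$
of Theorem~\ref{th1}, and we claim no priority for that case. Only
$N\ge2$ is needed for Theorem~\ref{th2}.

Hypergraph coloring is a standard test problem for counting and sampling
versions of the Lov\'asz local lemma. Efficient algorithms for $\Delta$ up
to about $q^{K/3}$ (for large $q$) are given in \cite{hsw,jpv}, and in
\cite{wy} the exponent approaches $K/2$ as $q$ grows. Our passage from
graphs to hypergraphs is that of \cite{bgggs,ggw}. The padding of edges
by vertices of degree one is proposed in \cite{ggw}, and is used for
independent sets in \cite{qw}.

To maximize \eqref{eq:F}, we follow the strategy by which Brandenberg and
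Theobald \cite{bt} found the smallest cylinder enclosing a regular simplex.
They show that an optimum of their symmetric problem has at most three
distinct coordinates, and they treat the multiplicities as variables. For
one parity the relaxation to real multiplicities is exact, and the other
parity is settled by the integer constraints. Three values and real
multiplicities also occur in \cite{gsv,ggw}, where they settle the even
case. Here, integrality leaves only two competing patterns for $q=2k+1$,
namely $(k,k+1)$ and $(k,1,k)$. We decide between them by an inequality for
the three roots of a function of one variable (Lemma~\ref{le:key}).

Section~\ref{se:prelim} collects the facts from \cite{gsv} and the
optimality conditions. In Section~\ref{se:three} we pass to three values
and their multiplicities. Section~\ref{se:integer} treats the remaining
patterns and finishes the proofs of both theorems. In
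Section~\ref{se:exception} we explain why the case $q=3$, $N=0$ has to be
excluded from Theorem~\ref{th1}.

\section{Preliminaries}\label{se:prelim}

In this section $\Delta\ge3$, and $q\ge3$ if $N=0$. We set
$k:=\lfloor q/2\rfloor$ and $l:=\lceil q/2\rceil$.

Let $B$ be a symmetric nonnegative matrix which is irreducible and
aperiodic, and whose eigenvalues are negative except for one. Its partition
function is $\sum_\sigma\prod_{\{u,v\}\in E(G)}B_{\sigma(u)\sigma(v)}$. By
\cite[Theorem~4.1]{gsv}, its dominant phases correspond bijectively to the
maximizers of $\mathbf r^TB\mathbf c/(\|\mathbf r\|_p\|\mathbf c\|_p)$ over
nonnegative vectors, the frequencies on the two sides being proportional
to $\mathbf r_i^p$ and $\mathbf c_i^p$. A maximizer is \emph{Hessian
dominant} if the matrix $L$ with entries
\[
 L_{ij}\ =\ B_{ij}\sqrt{\frac{\mathbf r_i}{(B\mathbf c)_i}}
                  \sqrt{\frac{\mathbf c_j}{(B\mathbf r)_j}}
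\]
has only one singular value which is at least $1/d$. This is the spectral
form of the condition used in \cite{gsv} (see Theorem~4.2 there, and
\cite[Section~3]{cgsv}). We use the following result
\cite[Theorem~1.5]{gsv}.

\begin{prop}\label{pr:gsv}
Suppose that all maximizers are Hessian dominant, that $\mathbf r$ and
$\mathbf c$ are not proportional in any of them, and that they arise from
each other by exchanging $\mathbf r$ and $\mathbf c$ and by permutations
preserving $B$. Then, unless $\mathrm{NP}=\mathrm{RP}$, for some
$\varepsilon>0$ the partition function of $n$-vertex triangle-free
$\Delta$-regular graphs cannot be approximated within a factor
$2^{\varepsilon n}$ in randomized polynomial time.
\end{prop}

On $\Delta$-regular graphs, $Z(G)$ is the partition function of
\[
 B\ =\ \mathbf v\mathbf v^T-\theta\diag(0,1,\dots,1)\,,\qquad
 \mathbf v=(N^{1/\Delta},1,\dots,1)^T,
\]
where the index $0$ is omitted if $N=0$. This matrix is irreducible and
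aperiodic. It has exactly one positive eigenvalue, and it is regular, since
its determinant is $N^{2/\Delta}(-\theta)^q$ for $N\ge1$ and
$(q-\theta)(-\theta)^{q-1}$ for $N=0$. Substituting
$\mathbf r=(N^{1/p}R_0,R_1,\dots,R_q)$, and likewise for $\mathbf c$, gives
\eqref{eq:F}.

For real \emph{multiplicities} $m_i\ge0$ with sum $q$, let $F_m$ denote the
function \eqref{eq:F} with each $\sum_i$ replaced by $\sum_i m_i$. A
\emph{stationary point} of $F_m$ is a pair $R=(a,Y_1,Y_2,\dots)$,
$C=(b,X_1,X_2,\dots)$ with $a,b>0$ and $(X_i,Y_i)\in(0,1)^2$ such that
\begin{gather}
 Y_i=a(1-X_i)^d,\qquad X_i=b(1-Y_i)^d, \label{eq:fix}\\
 Na+\sum m_iY_i\ =\ Nb+\sum m_iX_i\ =\ \theta\,. \label{eq:norm}
\end{gather}
(For $N=0$, the numbers $a,b$ are merely constants.) It is \emph{uniform}
if $a=b$ and all $X_i,Y_i$ are equal. Set $W:=\theta-\sum m_iX_iY_i>0$. To
a point $(X,Y)\in(0,1)^2$ we associate
\[
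 x=\frac{dY}{1-X}\,,\quad y=\frac{dX}{1-Y}\,,\quad \mu=xy\,,\quad
 \psi=X+Y+(d-1)XY\,.
\]
Finally, at a stationary point of $F$ and for perturbations $u,v$ of $R,C$,
let $\bar u=Nu_0+\sum u_i$, $\bar v=Nv_0+\sum v_i$ and
\begin{gather*}
 U=Nu_0+\sum(1-X_i)u_i\,,\qquad V=Nv_0+\sum(1-Y_i)v_i\,,\\
 H(u,v)=N\Bigl(\frac{u_0^2}{da}+\frac{v_0^2}{db}\Bigr)
 +\sum\Bigl(\frac{u_i^2}{x_i}+\frac{v_i^2}{y_i}+2u_iv_i\Bigr)
 -\frac2\theta\,\bar u\bar v\,.
\end{gather*}

\begin{lemma}\label{le:var}
\begin{enumerate}[a)]
\item After scaling, every maximizer of $F$ is a stationary point, and
$H(u,v)\ge0$ whenever $U+V=0$. In particular, a point $(X_i,Y_i)$ with
$\mu_i>1$ occurs for a single color only.
\item A maximizer with $\mu_i<1$ for all $i$ is Hessian dominant.
\item At a stationary point of $F_m$ we have
$\partial\log F_m/\partial m_i=\psi_i/(\Delta W)$, also if $m_i=0$.
\end{enumerate}
\end{lemma}

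\begin{proof}
Write $\bar C=NC_0+\sum C_i$. By H\"older's inequality, a maximizer
satisfies
\begin{equation}\label{eq:holder}
 (R_0,R_1,R_2,\dots)\ \propto\
 \bigl(\bar C^{\,d},(\bar C-\theta C_1)^d,(\bar C-\theta C_2)^d,\dots\bigr)\,,
\end{equation}
and the same with $R$ and $C$ exchanged. If $N\ge1$ then $R_0>0$, and if
$N=0$ then at least two $R_i$ are positive. In both cases all
$\bar R-\theta R_i$ are positive. Hence $C>0$, and similarly $R>0$. Scaling
to $\bar R=\bar C=\theta$ gives \eqref{eq:fix} and \eqref{eq:norm}.

At a stationary point the numerator of $F_m$ is $\theta W$, and
$Y_i^{p-1}=a^{p-1}(1-X_i)$ shows that $Na^p+\sum m_iY_i^p=a^{p-1}W$. The
same holds for $C$. Therefore
\[
 W\,\frac{\partial\log F_m}{\partial m_i}
 =X_i+Y_i-X_iY_i-\frac1p\,(X_i+Y_i-2X_iY_i)=\frac{\psi_i}{\Delta}\,,
\]
which is c). The same identities show that the second derivative of
$\log F$ in the direction $(u,v)$ equals
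\[
 -\frac{H(u,v)}{W}+\frac{p(U^2+V^2)-(U+V)^2}{W^2}\,.
\]
So $H(u,v)\ge0$ at a maximizer if $U+V=0$. If two colors $i,j$ have the same
point, take $u_i=-u_j=\sqrt{x_i}$, $v_i=-v_j=-\sqrt{y_i}$ and all other
entries zero. Then $H=4(1-\sqrt{\mu_i})$, and a) follows.

For b), put $\xi_0=u_0\sqrt{N/(da)}$, $\xi_i=u_i/\sqrt{x_i}$, and define
$\eta$ in the same way from $v$. Then
$H=\|\xi\|^2+\|\eta\|^2-2d\,\xi^TL\eta$. If two singular values of $L$ were
at least $1/d$, then $H\le0$ on a two-dimensional subspace. But if all
$\mu_i<1$, then $H$ is positive definite on the hyperplane $\bar u=0$.
\end{proof}

\section{Three values and their multiplicities}\label{se:three}

We first turn \eqref{eq:fix} into one equation in one variable. Let
$P=XY$, $Q=(1-X)(1-Y)$ and, for $\kappa>0$,
\[
 \Gamma_\kappa\ =\ \{(X,Y)\in(0,1)^2\,:\,P=\kappa Q^d\}\,.
\]
On each line $Y-X=t$ with $|t|<1$, the quotient $P/Q^d$ increases from $0$
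to $\infty$. Hence $\Gamma_\kappa$ is parametrized analytically by
$t\in(-1,1)$. On this curve we consider
\[
 s=X+Y=1-Q+P,\qquad w=s+\frac{\mu}{d}(2-s),\qquad
 g=\frac12\log\frac{Y(1-Y)^d}{X(1-X)^d}\,.
\]
The function $g$ is odd in $t$, while $Q$, $s$, $w$, $\psi$ and
$\mu=d^2\kappa Q^{d-1}$ are even. The solutions of \eqref{eq:fix} are
exactly the points of $\Gamma_\kappa$ with $g(t)=\delta$, where
\[
 \kappa=ab\,,\qquad \delta=\tfrac12\log(a/b)\,.
\]
Moreover, \eqref{eq:norm} implies the \emph{balance condition}
\begin{equation}\label{eq:balance}
 \sum m_it_i+2N\sqrt\kappa\,\sinh\delta\ =\ 0\,.
\end{equation}

We will repeatedly use the identities
\begin{equation}\label{eq:ident}
 x=dY+xX,\quad y=dX+yY,\quad xX=\frac\mu d(1-Y),\quad yY=\frac\mu d(1-X)\,.
\end{equation}
In particular, $w=s+xX+yY$. Differentiating the equation of $\Gamma_\kappa$
with respect to $t$ gives $Y'=(Y+xX)/w>0$ and $X'=-(X+yY)/w<0$, and from
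this
\begin{equation}\label{eq:deriv}
 g'=\frac{1-\mu}{w}\,,\qquad Q'=-\frac tw\,,\qquad \psi'=tg'\,,\qquad
 \frac{\dd s}{\dd Q}=\frac\mu d-1\,.
\end{equation}
Thus $\mu$ decreases strictly in $|t|$. As $t\to1$ we have
$(X,Y)\to(0,1)$, so that
\begin{equation}\label{eq:limit}
 \mu\to0\qquad\text{and}\qquad \sqrt\kappa\,e^{g}=Y/(1-X)^d\to1\,.
\end{equation}
At $t=0$ we have $X=Y=\zeta$ with $\zeta/(1-\zeta)^d=\sqrt\kappa$. So
$\mu(0)>1$ is equivalent to $\zeta>1/\Delta$, and to $\kappa>\kappa_c$,
where
\[
 \sqrt{\kappa_c}\ :=\ \frac1\Delta\Bigl(1+\frac1d\Bigr)^d .
\]
For $\kappa\le\kappa_c$, the function $g$ is strictly increasing. For
$\kappa>\kappa_c$, let $t_0>0$ be the point with $\mu(t_0)=1$. Then $g$
decreases strictly on $[-t_0,t_0]$ and increases strictly on $(-1,-t_0]$
and on $[t_0,1)$.

\begin{lemma}\label{le:curve}
Let $\kappa>\kappa_c$.
\begin{enumerate}[a)]
\item The equation $g(t)=\delta$ has at most three solutions. If there are
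three, then the middle one has $\mu>1$.
\item We have $s>2/\Delta$ on $\Gamma_\kappa$.
\item If $t^+\ge t_0$ and $t^-\le-t_0$ are solutions, then $t^++t^-$ has the
sign of $\delta$.
\item Let $t^+\ge t_0$ and $t<t^+$ be solutions. If $t\ge-t_0$ or
$\delta>0$, then $\psi(t^+)>\psi(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part a) follows from the monotonicity just described, and c) from
$g(t^+)-g(|t^-|)=2\delta$. For fixed $t$, the value of $s$ increases
strictly with $\kappa$. On $\Gamma_{\kappa_c}$ we have $\mu\le1$, so there
$s$ increases strictly in $|t|$, starting from $2/\Delta$. This gives b).

If $t\ge-t_0$ in d), then $g<\delta$ between $t$ and $t^+$. Integration by
parts yields $\psi(t^+)-\psi(t)=\int_t^{t^+}(\delta-g)>0$, as in Maxwell's
equal area rule. If $t<-t_0$ and $\delta>0$, then $t_0<|t|<t^+$ by c), and
the even function $\psi$ increases strictly on $[t_0,1)$.
\end{proof}

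This already gives Theorem~\ref{th1}~a). If a stationary point has
$\kappa\le\kappa_c$, then all $t_i$ coincide and have the sign of $\delta$,
so by \eqref{eq:balance} it is uniform. Hence a nonuniform stationary point
has $\kappa>\kappa_c$, and then
\[
 2\theta\ =\ \sum m_is_i+N(a+b)\ >\ \frac{2q}{\Delta}+2N\sqrt{\kappa_c}\,.
\]
This is the condition of case b). Furthermore, there is exactly one uniform
stationary point, given by $q\zeta+N\zeta/(1-\zeta)^d=\theta$. Thus a) holds.

From now on we consider case b). Then the uniform point has
$\zeta>1/\Delta$, so it is not a maximizer by Lemma~\ref{le:var}~a). By
Lemmas~\ref{le:var}~a) and~\ref{le:curve}~a), the numbers $t_1,\dots,t_q$
of a maximizer take at most two values, or they take three values with
multiplicities $(k_1,1,k_3)$. Exchanging $R$ and $C$ changes the signs of
all $t_i$ and of $\delta$.

\begin{lemma}\label{le:relax}
Up to exchanging $R$ and $C$, every maximizer of $F$ has one of the
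following forms.
\begin{enumerate}[a)]
\item There are two values $t^+\ge t_0$ and $t^-\le-t_0$, with
multiplicities $k$ and $l$.
\item We have $q=2k+1$, and there are three values with multiplicities
$(k,1,k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a maximizer which is not of the form b). Since its multiplicities
are integers, its smallest or its largest value has multiplicity at least
$l$. We may assume that it is the smallest one.

Let $\Omega$ be the set of all $(m,R,C)$ with three classes of active
colors and
\begin{gather*}
 m_1,m_2\ge0,\qquad m_3\ge l,\qquad m_1+m_2+m_3=q,\\
 R_1\ge R_2\ge R_3\ge0,\qquad 0\le C_1\le C_2\le C_3\,.
\end{gather*}
In addition we require $R_1\le R_0=1$ and $C_3\le C_0=1$ if $N\ge1$, and
$m_1\ge1$ and $R_1=C_3=1$ if $N=0$. The set $\Omega$ is compact, $F_m$ is
continuous on it, and after scaling it contains the given maximizer.

Take any maximizer of $F_m$ on $\Omega$. The constraints imply that all
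$\bar C-\theta C_i$ are positive, where now $\bar C=NC_0+\sum m_iC_i$, and
that the right-hand side of \eqref{eq:holder} is feasible after scaling.
So \eqref{eq:holder} holds on the classes with $m_i>0$. In particular
$R_3>0$, hence all $\bar R-\theta R_i$ are positive, and the same argument
applies to $C$. Thus, ignoring empty classes, we have a stationary point.
It is not uniform, because the value of the uniform point does not depend
on $m$ and is less than $\max F$. Therefore $\kappa>\kappa_c$.

Let $t^-$ be the value of class 3, and let $t^+$ be the largest solution of
$g=\delta$. We claim that $t^+\ge t_0$ and $t^+>t^-$. If $N=0$, then
\eqref{eq:balance} and $m_3\ge q/2$ give $t_1\ge|t^-|>0$ and $t^-<0$. Since
$g$ is injective on $[-t_0,t_0]$, it follows that $t_1>t_0$, and so
$t^+=t_1$. Now let $N\ge1$. If two distinct values occur, then
$\delta\ge g(t_0)$. If only one value occurs, we may exchange $R$ and $C$
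so that $t^-<0$, and then $\delta>0>g(t_0)$ by \eqref{eq:balance}. Moreover
$a<1$ by \eqref{eq:norm}, so $\delta<\lim_{t\to1}g(t)$ by \eqref{eq:limit}.
The claim follows.

Without leaving $\Omega$, we can thus regroup the classes so that class 1
has the value $t^+$ (possibly with $m_1=0$), class 3 has the value $t^-$,
and class 2 is empty or has a value strictly in between. If $m_2>0$, then
by Lemmas~\ref{le:var}~c) and~\ref{le:curve}~d) a small shift of
multiplicity from class 2 to class 1 increases $F_m$. So $m_2=0$. Suppose
$m_1<k$. Then a shift from class 3 to class 1 is feasible, and hence
$\psi(t^+)\le\psi(t^-)$. Lemma~\ref{le:curve} gives $t^-<-t_0$,
$\delta\le0$ and $t^+\le|t^-|$. As $m_1<m_3$, this contradicts
\eqref{eq:balance}.

So every maximizer on $\Omega$ has two values with the integer
multiplicities $k$ and $l$. Consequently the maximum on $\Omega$ equals
$\max F$, and the given maximizer has this form. It remains to show
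$t^-\le-t_0$. For $l\ge2$, Lemma~\ref{le:var}~a) gives $|t^-|\ge t_0$, and
$t^+$ is the only solution in $[t_0,1)$. For $q=2$, we apply the above with
$R$ and $C$ exchanged.
\end{proof}

\section{Comparison of the remaining multiplicities}\label{se:integer}

In this section we assume the hypotheses of Theorem~\ref{th1}~b). So
$d\ge5$, and $k\ge2$ or $N\ge1$. The following estimate is the main step.

\begin{lemma}\label{le:key}
Let $\kappa>\kappa_c$ and $\delta\ge0$, and suppose that
$g(\alpha)=g(-\beta)=\delta$ with $\alpha,\beta\ge t_0$. Define
$\gamma\in[0,t_0]$ by $g(-\gamma)=\delta$. Then
\[
 k(\alpha-\beta)-\gamma+2N\sqrt\kappa\,\delta\ \ge\ \frac{\delta}{4\Delta}\,.
\]
\end{lemma}

\begin{proof}
The case $\delta=0$ is trivial. By continuity we may assume
$0<\delta<g(-t_0)$, so that $0<\gamma<t_0<\beta<\alpha$.

We first check that $\mu<d$ on $\Gamma_\kappa$. Since $g$ increases on
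$[t_0,1)$ and $g(\alpha)>0$, \eqref{eq:limit} gives $\kappa<1$. With
$z=\sqrt{\mu(0)}$ we have $\sqrt\kappa=\frac zd(1+\frac zd)^{d-1}$. If
$z\ge\sqrt d$, this would be at least $1/\sqrt d+(d-1)/d>1$.

Hence $-1<\dd s/\dd Q<0$. In $w=s+\frac\mu d(2-s)$ both $\mu$ and $2-s$
increase with $Q$, so $\dd w/\dd Q>-1$. As $w>s>2/\Delta$ and $d\ge5$, we
obtain $(d-2)w+Q\,\dd w/\dd Q>0$. With $\nu:=\mu/Q=d^2\kappa Q^{d-2}$, this
says that $\nu w$ increases with $Q$, and thus decreases in $t\ge0$.

Now pass to the variable $\tau=\int_0^t\dd t/w$. By \eqref{eq:deriv},
\begin{equation}\label{eq:tau}
 \frac{\dd g}{\dd\tau}=1-\mu\,,\qquad
 \frac{\dd\mu}{\dd\tau}=-(d-1)\,t\nu\,,\qquad
 \frac{\dd\log\nu}{\dd\tau}=-(d-2)\frac tQ\,.
\end{equation}
Regarding everything as a function of $\tau>0$, we get
\[
 -\frac{\dd\mu}{\dd(\tau^2)}\ =\ \frac{d-1}{2}\,\nu\,\frac t\tau
 \ =\ \frac{d-1}{2}\int_0^1(\nu w)(\lambda\tau)\,
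      \frac{\nu(\tau)}{\nu(\lambda\tau)}\,\dd\lambda\,.
\]
Both factors of the integrand decrease in $\tau$, the second one because
$t/Q$ increases. So $\mu$ is a convex function of $\tau^2$, and
$g/\tau=\int_0^1(1-\mu(\lambda\tau))\,\dd\lambda$ is a concave function of
$\tau^2$. Let $\tau_\gamma<\tau_\beta<\tau_\alpha$ correspond to
$\gamma,\beta,\alpha$. At these points $g$ equals $-\delta,-\delta,\delta$,
and concavity gives
\[
 \frac{1/\tau_\alpha+1/\tau_\beta}{\tau_\alpha^2-\tau_\beta^2}\ \le\
 \frac{1/\tau_\gamma-1/\tau_\beta}{\tau_\beta^2-\tau_\gamma^2}\,.
\]
This is equivalent to
$(\tau_\alpha+\tau_\gamma)(\tau_\alpha-\tau_\beta-\tau_\gamma)\ge0$. Hence
\begin{equation}\label{eq:roots}
 \tau_\alpha-\tau_\beta\ \ge\ \tau_\gamma\,.
\end{equation}

To return to the variable $t$, let
\[
 S=s(t_0)\,,\qquad c=\frac{2-S}{d}\,,\qquad h=\frac{1-S}{\Delta}\,.
\]
Then
\begin{equation}\label{eq:w}
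 w\ =\ S+c-c(1-\mu)+(s-S)\Bigl(1-\frac\mu d\Bigr)\,.
\end{equation}
Since $Q$ and $P$ are multiples of $\mu^{1/(d-1)}$ and $\mu^{d/(d-1)}$, the
decreasing function $s=1-Q+P$ of $\mu$ is convex. We have
$S=1-(1-d^{-2})Q(t_0)$, so its slope at $\mu=1$ is
$-Q(t_0)/d=-hd/(d-1)$. Therefore the last term of \eqref{eq:w} is at least
$h(1-\mu)$ where $\mu\le1$, and it is nonpositive where $\mu\ge1$. We
integrate $\dd t=w\,\dd\tau$ over $[\beta,\alpha]$ and over $[0,\gamma]$,
where $(1-\mu)\,\dd\tau=\dd g$ has the integrals $2\delta$ and $-\delta$.
This yields
\[
 \alpha-\beta\ \ge\ (S+c)(\tau_\alpha-\tau_\beta)+2(h-c)\delta\,,\qquad
 \gamma\ \le\ (S+c)\tau_\gamma+c\delta\,.
\]
Using \eqref{eq:roots} and $\tau_\alpha-\tau_\beta\ge2\delta$, we conclude
\[
 \alpha-\beta-\gamma\ \ge\ (2h-3c)\delta\,,\qquad
 \alpha-\beta\ \ge\ 2(S+h)\delta\,.
\]
Both coefficients increase with $S$. So we may replace $S$ by its lower
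bound $2/\Delta$, for which $c=2/\Delta$ and $h=(\Delta-2)/\Delta^2$. If
$k\ge2$, adding the two inequalities gives
\[
 k(\alpha-\beta)-\gamma\ \ge\ \frac{2\Delta-8}{\Delta^2}\,\delta
 \ \ge\ \frac{2\delta}{3\Delta}\,.
\]
If $k=1$, then $N\ge1$ and $\sqrt\kappa>(6/5)^5/\Delta>2.48/\Delta$, so
\[
 \alpha-\beta-\gamma+2N\sqrt\kappa\,\delta\ \ge\
 \Bigl(-4-\frac4\Delta+4.96\Bigr)\frac\delta\Delta
 \ \ge\ \frac{\delta}{4\Delta}\,. \qedhere
\]
\end{proof}

\begin{lemma}\label{le:k1k}
No maximizer of $F$ has three values with multiplicities $(k,1,k)$.
\end{lemma}

\begin{proof}
Suppose there is one. We may assume $\delta\ge0$, so the three values are
$\alpha,-\gamma,-\beta$ as in Lemma~\ref{le:key}. That lemma and
\eqref{eq:balance} force $\delta=0$. Hence $a=b=\sqrt\kappa$, and the three
points are $(X,Y)$, $(\zeta,\zeta)$ and $(Y,X)$. Applying
Lemma~\ref{le:key} on the same curve with $\delta\downarrow0$, we find
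\[
 D\ :=\ \frac{2k}{g'(\alpha)}+\frac1{g'(0)}+2Na\ >\ 0\,.
\]
Let $x,y,\mu$ refer to the point $(X,Y)$, let $z=d\zeta/(1-\zeta)>1$, and put
\[
 E\ =\ k\,\frac{x+y+2\mu}{1-\mu}+Nda\,,\qquad \lambda=E+\theta\,.
\]
By \eqref{eq:ident}, every point of $\Gamma_\kappa$ satisfies
$x+y+2\mu=\Delta w-s(1-\mu)$. We divide this by $1-\mu$ and sum over all $q$
colors. Since $\sum s_i=2\theta-2Na$, the result is
$2E-2z/(z-1)=\Delta D-2\theta$. Thus $\lambda>z/(z-1)$.

Now take $u_0=-v_0=da$, and on the three classes take
\[
 (u_i,v_i)\ =\ \frac{(x+\mu,\,-y-\mu)}{1-\mu}\,,\qquad
 (-\lambda,\lambda)\,,\qquad \frac{(y+\mu,\,-x-\mu)}{1-\mu}\,,
\]
respectively. By symmetry $U+V=0$, and $\bar u=-\bar v=E-\lambda=-\theta$.
On the two outer classes $u_i/x_i+v_i=1$ and $v_i/y_i+u_i=-1$. So these
classes and the neutral colors together contribute $2E$ to $H$, and
\[
 H(u,v)\ =\ 2E-2\lambda^2\,\frac{z-1}{z}+2\theta
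 \ =\ 2\lambda\Bigl(1-\lambda\,\frac{z-1}{z}\Bigr)\ <\ 0\,.
\]
This contradicts Lemma~\ref{le:var}~a).
\end{proof}

We are left with the multiplicities $(k,l)$. Call $(\kappa,\delta)$
\emph{admissible} if $\kappa>\kappa_c$ and there are $\alpha,\beta\ge t_0$
with $g(\alpha)=g(-\beta)=\delta$ and
\[
 \Phi\ :=\ k\alpha-l\beta+2N\sqrt\kappa\,\sinh\delta\ =\ 0\,.
\]
An admissible pair gives a solution of \eqref{eq:fix} and \eqref{eq:norm}
with $\theta$ replaced by
\[
 \Theta\ :=\ Na+kY(\alpha)+lY(-\beta)\ =\ Nb+kX(\alpha)+lX(-\beta)\,.
\]

\begin{lemma}\label{le:unique}
Every admissible pair has $\alpha,\beta>t_0$. For $\theta\le1$ there is at
most one admissible pair with $\Theta=\theta$.
\end{lemma}

\begin{proof}
If $\delta<0$, then $\alpha<\beta$ by Lemma~\ref{le:curve}~c), and so
$\Phi<0$. Hence $\delta\ge0$, $\beta\le\alpha$ and $\alpha>t_0$. If
$\beta=t_0$, then $\delta>0$ and $\gamma=\beta$. Since $l\le k+1$,
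Lemma~\ref{le:key} then gives $\Phi>0$. Thus $\beta>t_0$, and $\mu<1$ at
both points.

For fixed $\kappa$, the function $\Phi$ increases strictly in $\delta$, and
its derivative is positive at an admissible pair. So $\delta$ is determined
by $\kappa$. By the implicit function theorem, the set $I$ of all $\kappa$
occurring in admissible pairs is open, and $\Theta$ is a smooth function on
$I$. We show that its derivative is positive.

Differentiating \eqref{eq:fix} gives
\begin{align*}
 (1-\mu)\,\dd Y&=Y\,\dd\log a-xX\,\dd\log b\,,\\
 (1-\mu)\,\dd X&=X\,\dd\log b-yY\,\dd\log a\,.
\end{align*}
In the following sums over the two points, let $m$ be the multiplicity and
$\omega=m/(1-\mu)$. The Jacobian of the two expressions for $\Theta$ with
respect to $(\log a,\log b)$ is
\[
 J\ =\ \begin{pmatrix}
  Na+\sum\omega Y & -\sum\omega xX\\[0.5ex]
  -\sum\omega yY & Nb+\sum\omega X
 \end{pmatrix}.
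\]
Since $\Phi$ is the difference of these expressions, on $I$ we have
\[
 \frac{\dd\Theta}{\dd\log\kappa}\ =\ \frac{\det J}{\partial\Phi/\partial\delta}\,.
\]
By \eqref{eq:ident},
\begin{gather*}
 dJ_{11}-J_{12}=Nda+\sum\omega x\,,\qquad
 dJ_{22}-J_{21}=Ndb+\sum\omega y\,,\\
 J_{11}-dJ_{12}\ =\ J_{22}-dJ_{21}\ =\ \Theta+\sum\omega\mu\,.
\end{gather*}
Therefore
\[
 (d^2-1)\det J=\Bigl(Nda+\sum\omega x\Bigr)\Bigl(Ndb+\sum\omega y\Bigr)
 -\Bigl(\Theta+\sum\omega\mu\Bigr)^2 .
\]
From $\omega=m+\omega\mu$ and $x\ge dY$ we see that the first factor is at
least $d\Theta+\sum\omega\mu x$. Likewise, the second one is at least
$d\Theta+\sum\omega\mu y$. By the Cauchy--Schwarz inequality, their product
is at least $(d\Theta+\sum\omega\mu^{3/2})^2$. Finally, $\Theta>q/\Delta$ by
Lemma~\ref{le:curve}~b), so
\[
 \sum\omega\,(\mu-\mu^{3/2})\ =\ \sum\frac{m\mu}{1+\sqrt\mu}
 \ <\ \frac q2\ <\ (d-1)\Theta\,.
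\]
Hence $\det J>0$.

Now let $\kappa_1\in I$ with $\Theta(\kappa_1)\le1$, and let $\kappa_2$ be
the left endpoint of its component in $I$. On $(\kappa_2,\kappa_1]$ we have
$\Theta\le1$. This implies $\beta\le\alpha<Y(\alpha)\le1/2$, because $k\ge2$,
or $N\ge1$ and $Y(\alpha)\le a$. If $\kappa_2>\kappa_c$, a convergent
subsequence for $\kappa\downarrow\kappa_2$ would thus give an admissible pair
at $\kappa_2$, which is impossible as $I$ is open. So $\kappa_2=\kappa_c$.
All $\kappa\in I$ with $\Theta(\kappa)\le1$ therefore lie in one component,
and there $\Theta$ is strictly increasing.
\end{proof}

By Lemmas~\ref{le:relax} and~\ref{le:k1k}, every maximizer comes, up to the
symmetries, from an admissible pair with $\Theta=\theta$. By
Lemma~\ref{le:unique} this pair is unique and all $\mu_i<1$, so the
maximizer is Hessian dominant by Lemma~\ref{le:var}~b). As $Y$ increases and
$X$ decreases along $\Gamma_\kappa$, it has the stated form. This finishes
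the proof of Theorem~\ref{th1}.

\bigskip

We turn to Theorem~\ref{th2}. Given a simple $\Delta$-regular graph $G$ with
$n$ vertices, replace each vertex by a cluster of $r$ vertices. Replace each
edge by the union of its two clusters and $K-2r$ new vertices. The resulting
hypergraph is $K$-uniform with maximum degree $\Delta$, any two of its edges
share at most $r$ vertices, and it has $(r+(K-2r)\Delta/2)\,n$ vertices.

A cluster has $q$ monochromatic colorings and $N:=q^r-q\ge2$ others. Once the
clusters are colored, the new vertices of an edge have $q^{K-2r}-1$ proper
colorings if both of its clusters are monochromatic in the same color, and
$q^{K-2r}$ otherwise. So the number of proper colorings of the hypergraph is
\[
 q^{(K-2r)\Delta n/2}\,Z(G)\qquad\text{with}\qquad\theta=q^{2r-K}.
\]
For these parameters \eqref{eq:threshold} is the condition of
Theorem~\ref{th1}~b), and it implies $\Delta>q+2N\ge6$. Hence all hypotheses
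of Proposition~\ref{pr:gsv} hold, and the first assertion of
Theorem~\ref{th2} follows. The right-hand side of \eqref{eq:threshold} is
less than $e\,q^{K-r}$, so $r=\lfloor K/2\rfloor$ gives the second one.

\section{The exceptional case of three colors}\label{se:exception}

For $k=1$, the proof of Lemma~\ref{le:key} needs a neutral color. We end by
showing that this is not a defect of the estimate: without one,
Theorem~\ref{th1}~b) can fail.

\begin{prop}\label{pr:three}
Let $q=3$, $N=0$ and $4\le\Delta\le10$. If $\theta>3/\Delta$ is sufficiently
close to $3/\Delta$, then every maximizer of $F$ has three distinct values.
\end{prop}

\begin{proof}
Suppose that a maximizer has at most two values. It is not uniform, so by
\eqref{eq:balance} we may assume that the values are $\alpha=2\beta$ and
$-\beta<0$, with multiplicities $1$ and $2$. Lemma~\ref{le:var}~a) gives
$\beta\ge t_0$. Hence $\delta>0$ and $\alpha-\beta-\gamma=\beta-\gamma\ge0$.
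Moreover $\sum s_i=2\theta$, and the proof of Lemma~\ref{le:curve}~b) shows
that $\kappa\to\kappa_c$ and $\alpha,\delta\to0$ as $\theta\to3/\Delta$.

For $\kappa=\kappa_c$, the function $g$ has a triple zero at $t=0$. The sum
$\alpha-\beta-\gamma$ of the three nearby solutions of $g=\delta$ is analytic
in $(\kappa,\delta)$ and odd in $\delta$. Its derivative with respect to
$\delta$ at $(\kappa_c,0)$ is $\Res_{0}(\dd t/g)$. So it suffices to show
that this residue is negative.

On $\Gamma_{\kappa_c}$ we have $S=c=2/\Delta$ and $c-h=(d+3)/\Delta^2$, and
\eqref{eq:w} reads $w=4/\Delta-(c-h)(1-\mu)+O(\tau^4)$. Write
$1-\mu=A\tau^2+O(\tau^4)$. Since $\nu$ is a multiple of $\mu^{(d-2)/(d-1)}$,
\eqref{eq:tau} gives
\[
 g=\frac{A\tau^3}{3}-\frac{\rho A^2\tau^5}{10}+O(\tau^7)\,,\qquad
 \rho=\frac{d-2}{d-1}+\frac{d+3}{12\Delta}\,.
\]
Consequently $\Res_0(\dd\tau/g)=9\rho/10$, and
\[
 \Res_0\frac{\dd t}{g}\ =\ \frac4\Delta\cdot\frac{9\rho}{10}-3(c-h)
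 \ =\ \frac{9\,(d^2-10d+1)}{10\,\Delta\,(d^2-1)}\,.
\]
This is negative for $3\le d\le9$.
\end{proof}

For $\Delta\ge11$ the residue is positive, so this obstruction disappears. We
have not determined whether the conclusion of Theorem~\ref{th1}~b) then holds
for $q=3$, $N=0$ and all $\theta>3/\Delta$.

\end{document}
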